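\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Fz}{\mathcal{F}_0}
\newcommand{\gnf}{\mathsf{GNF}}
\newcommand{\cov}{\mathsf{BaseCovGNF}}
\newcommand{\qalin}{\mathsf{QAlin}}
\newcommand{\qaord}{\mathsf{QAord}}
\newcommand{\twoexp}{\mathsf{2EXPTIME}}
\newcommand{\conp}{\mathsf{coNP}}
\newcommand{\fin}{\mathsf{fin}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Query Answering with Linear Orders of Prescribed Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

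\begin{document}
\maketitle

\begin{abstract}
We study entailment of queries from guarded negation constraints when some relations are linear orders \emph{of a prescribed type}, such as that of the natural numbers or the integers. Amarilli, Benedikt, Bourhis and Vanden Boom showed that base-covered query answering is $\twoexp$-complete, and $\conp$-complete in data complexity, when the orders are arbitrary. We show that the same bounds hold when each of any number of orders is required to embed in a given order of finite Hausdorff rank, is required to be finite, or is left unrestricted. With two orders of type $\omega$, regular tree-like countermodels no longer suffice. We replace tree automata by a game on integer registers and prove that this game is decidable.
\end{abstract}

\section{Introduction}

In \emph{query answering} we are given facts $\Fz$, constraints $\Sigma$ and a query $Q$, and we ask whether $Q$ holds in every model of $\Sigma$ that contains $\Fz$. Guarded constraints make this problem decidable, but they cannot say that a relation is a linear order. Amarilli et al.~\cite{ABBV} added this requirement to the semantics, obtaining the problem $\qalin$. They proved that it is $\twoexp$-complete when the order atoms are \emph{covered} by ordinary atoms, and undecidable without this condition.

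In $\qalin$ a countermodel may use any linear order. The orders found in data are usually specific: version numbers are ordered like $\NN$, and dates like $\ZZ$. This affects what is entailed. Suppose that every non-original document is derived from a document with a smaller version number. Over $\NN$, the existence of a document entails the existence of an original one. Over arbitrary linear orders it does not. In this work we let the input say which order is meant, separately for each order relation.

\subsection{State of the Art}

The closest result is \cite[Theorem~4.1]{ABBV}. Its proof extends a partial order to a linear one and gives no control over the resulting type. The transitive closure results of that paper have since been generalized by Figueira, Figueira and Nakamura~\cite{FFN}, and finite models with transitive relations were studied by Danielski and Kiero\'nski~\cite{DK}. Neither work considers order types.

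Comparisons over $\ZZ$ are well understood for temporal and description logics \cite{DD,CKL,LOS,DQ}. There the integers are \emph{attribute values}, and infinitely many elements may share a value. One can therefore unravel a model into a tree, and a regular tree suffices~\cite{LOS,DQ}. In $\qalin$ the order is on the \emph{elements}. An order of type $\omega$ then requires infinitely many sets of elements to be finite, and unravelling destroys this property. Gogacz et al.~\cite{GMPRS} study the related problem in which one concept of a description logic must be finite. We know of no earlier decision procedure for guarded constraints with several orders of type $\omega$ on the elements.

\subsection{Contributions}

\begin{itemize}
\item We show that base-covered query answering is in $\twoexp$, and in $\conp$ in data complexity, for any number of orders whose types are given in the input (Theorem~\ref{thm:main}). The types include $\NN$, $\ZZ$, their lexicographic products, all other orders of finite Hausdorff rank, and ``finite''. Orders may also be left unrestricted, so the upper bounds of~\cite{ABBV} for $\qalin$ are a special case. Both bounds are tight.
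\item We introduce \emph{level games} and show how to decide them (Theorem~\ref{thm:game}). In these games one player picks natural numbers under order and difference constraints, and must keep certain counts bounded in terms of the numbers picked.
\end{itemize}

We borrow several ideas. The normal form is that of B\'ar\'any, ten Cate and Segoufin~\cite{BtCS}. Recording the local order type of a tuple of values goes back at least to Demri and D'Souza~\cite{DD}. Replacing a boundedness condition by an $\omega$-regular game, and then pumping finite-memory strategies, follows Colcombet and L\"oding~\cite{CL} and Boja\'nczyk~\cite{Boj}.

\subsection{Organization}

Section~\ref{sec:prelim} defines the problem. Section~\ref{sec:main} states the main theorem and reduces it to level games, which are solved in Section~\ref{sec:games}. Section~\ref{sec:hard} gives the lower bounds.

\section{Preliminaries}\label{sec:prelim}

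\subsection{Guarded Logics}

A signature consists of \emph{base} relations and binary \emph{order} relations $<_1,\dots,<_m$, with $m\ge1$ and no constants. Formulas of the guarded negation fragment $\gnf$ are built from atoms using $\wedge$, $\vee$, $\exists$ and $\alpha\wedge\neg\psi$. Here the \emph{guard} $\alpha$ is an atom or equality containing the free variables of $\psi$.

Following~\cite{ABBV}, a formula is in $\cov$ if all its guards are base atoms or equalities, and every order atom under an odd number of negations is conjoined with such a guard for its variables. A Boolean union of conjunctive queries (UCQ) is \emph{base-covered} if, in each disjunct, the variables of every order atom have such a guard. We work with ordinary structures. The convention of~\cite{ABBV} that every element occurs in a fact can be imposed by a $\cov$ constraint.

We use three known results.

\begin{proposition}[{\cite[Lemma~4.8]{ABBV}}]\label{prop:cov}
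Let $\Sigma$ be in $\cov$ and let $Q$ be a base-covered UCQ. Then $\Sigma\wedge\neg Q$ remains true when we add order facts on pairs of distinct existing elements that do not occur together in a base fact.
\end{proposition}

\begin{proposition}[\cite{BGO}]\label{prop:fc}
If finitely many facts and guarded tuple-generating dependencies have a model in which a given UCQ is false, then they have a finite such model.
\end{proposition}

\begin{proposition}[\cite{BL,Pit}]\label{prop:bl}
Consider a game on a graph with $N$ vertices whose winning condition is given by a nondeterministic B\"uchi automaton with $s$ states. One player has a finite-memory winning strategy, and the winner can be found in time $(N2^s)^{s^{O(1)}}$.
\end{proposition}

\subsection{Order Terms}

For linear orders $A$ and $I$, we write $A\cdot I$ for the result of replacing each point of $I$ by a copy of $A$. \emph{Order terms} are given by
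\[
\tau ::= 1 \mid \tau+\tau \mid \tau\cdot\omega \mid \tau\cdot\omega^* \mid \tau\cdot\eta \mid \tau\cdot\fin .
\]
Here $\omega^*$ is the reverse of $\omega$, and $\eta$ is the order of $\QQ$. An \emph{instance} of $\tau$ is the linear order obtained by replacing each occurrence of $\fin$ by a nonempty finite order. A linear order \emph{obeys} $\tau$ if it embeds in an instance of $\tau$. For example, $\NN$ is described by $1\cdot\omega$ and $\ZZ$ by $1\cdot\omega^*+1\cdot\omega$. The finite orders are those that obey $1\cdot\fin$, and every countable order obeys $1\cdot\eta$.

An occurrence $p$ of a product in $\tau$ is a \emph{coordinate}. Its \emph{kind} is $\omega$, $\omega^*$, $\eta$ or $\fin$, and $I_p$ is its right factor in the instance at hand. A point of the instance consists of a leaf of $\tau$ and a value in $I_p$ for each coordinate $p$ above that leaf. Points are compared lexicographically, starting from the root of $\tau$. A leaf with no coordinate above it is \emph{pinned}; it gives a single point.

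\begin{lemma}\label{lem:blow}
If each non-pinned point of an instance of $\tau$ is replaced by a finite chain, the result obeys $\tau$.
\end{lemma}

\begin{proof}
Call such a replacement, at all points, a blow-up. By induction on the term, a blow-up of an instance $A$ embeds in $A\cdot r$ for some finite $r$. This is clear for $1$ and for sums. A blow-up of $A\cdot I$ embeds, by induction, in $A\cdot I'$ for a blow-up $I'$ of $I$. The order $I'$ embeds in $I$ if $I$ is $\omega$, $\omega^*$ or $\eta$, and it is finite if $I$ is. This completes the induction. It also shows that a blow-up of an instance of a product obeys that product. The lemma follows because $\tau$ is a sum of pinned leaves and products.
\end{proof}

An order has \emph{finite Hausdorff rank} if it embeds in some lexicographic power $\ZZ^n$. The next lemma is standard (cf.~\cite{Ros}).

\begin{lemma}\label{lem:rank}
Each nonempty order of finite Hausdorff rank is mutually embeddable with a term that uses neither $\eta$ nor $\fin$.
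\end{lemma}

\begin{proof}
Let $\Pi_0=\{1\}$. Let $\Pi_{n+1}$ consist of $\Pi_n$ and all terms $\sigma\cdot\omega$ and $\sigma\cdot\omega^*$, where $\sigma$ is a sum of distinct members of $\Pi_n$. These sets are finite. We claim that, up to mutual embeddability, a suborder of $\ZZ^n$ is a finite sum of members of $\Pi_n$. By induction, a suborder of $\ZZ^{n+1}$ is a sum of members of $\Pi_n$ indexed by a subset of $\ZZ$. Far enough along an infinite end of this sum, every summand that occurs does so infinitely often. That end is then mutually embeddable with some $\sigma\cdot\omega$ or $\sigma\cdot\omega^*$.
\end{proof}

\subsection{Problems Considered}

The input consists of a finite set of facts $\Fz$, constraints $\Sigma$ in $\cov$, a base-covered UCQ $Q$, and terms $\vec\tau=\tau_1,\dots,\tau_m$. A \emph{countermodel} is a structure that contains $\Fz$, satisfies $\Sigma\wedge\neg Q$, and interprets each $<_i$ as a strict linear order on its domain that obeys $\tau_i$. The problem $\qaord(\Fz,\Sigma,Q,\vec\tau)$ asks whether there is no countermodel. By the L\"owenheim--Skolem theorem, $\qalin$ is the case where every $\tau_i$ is $1\cdot\eta$.

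\begin{example}\label{ex:irregular}
Let $\tau_1=\tau_2=1\cdot\omega$ and $\Fz=\{A(c,c)\}$, and take the constraints
\begin{align*}
A(y,x)&\to \exists x'\,(A(y,x')\wedge x<_1x')\ \wedge\ \exists d\,B(y,x,d),\\
B(y,x,d)&\to y=x\ \vee\ \exists y'd'\,\big(B(y',x,d')\wedge d'<_1d\wedge(y'<_1y\vee y'<_2y)\big).
\end{align*}
There is a model on $\NN$ with $c=0$, in which $<_1$ is $1,0,3,2,\dots$ and $<_2$ is $0,2,1,4,3,\dots$. Its other facts are $A(0,2i)$ and $B(y,2i,4i-2y)$ for $y\le2i$.

In any model, infinitely many elements $x$ are reached from $c$ by a finite walk whose steps descend in $<_1$ or $<_2$. Only finitely many elements are within $l$ such steps of $c$. So the walks must have unbounded length. A regular tree, having finitely many subtrees, would generate walks of bounded length.
\end{example}

\subsection{Normal Form}

Treat the order relations as ordinary symbols for now. For each subformula $\chi=\alpha\wedge\neg\psi$ of $\Sigma$, add a base relation $Y_\chi$ on its free variables. Let $\psi^\circ$ be $\psi$ with its maximal subformulas of this form replaced by their $Y$-atoms. The \emph{requirements} are
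\[
\Sigma^\circ,\qquad \forall\vec x\,(\alpha\to Y_\chi\vee\psi^\circ),\qquad \forall\vec x\,(Y_\chi\to\alpha).
\]
Each has a positive existential conclusion, and a premise that is empty or a single atom. The \emph{denial} $D$ is the disjunction of $Q$ and the sentences $\exists\vec x\,(Y_\chi\wedge\psi^\circ)$.

The models of $\Sigma\wedge\neg Q$ are exactly the reducts of the structures that satisfy the requirements and $\neg D$. We write $D$ as a UCQ without equalities. It has exponentially many disjuncts, each of polynomial size. Using a unary relation that holds everywhere, we assume that each variable of a disjunct occurs in an atom.

\section{Decidability Results for Prescribed Order Types}\label{sec:main}

\begin{theorem}\label{thm:main}
The problem $\qaord(\Fz,\Sigma,Q,\vec\tau)$ is in $\twoexp$. For fixed $\Sigma$, $Q$ and $\vec\tau$, it is in $\conp$.
\end{theorem}

By Lemma~\ref{lem:rank} and the L\"owenheim--Skolem theorem, we obtain:

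\begin{corollary}\label{cor:main}
Let $L_1,\dots,L_m$ be linear orders, each of which has finite Hausdorff rank or contains $\QQ$. Base-covered query answering over the models in which each $<_i$ embeds in $L_i$ is in $\twoexp$, and in $\conp$ in data complexity.
\end{corollary}

The idea of the proof is to divide a countermodel into finite \emph{levels}, numbered by $\NN$. After unravelling, the levels are infinite, but each still contains only chains of bounded length. We show that this is enough to fold the tree back into a countermodel. The search for such a tree is a game of the following kind.

\subsection{Level Games}

A \emph{level game} is played by Eve and Adam on a finite directed graph with an initial vertex. The owner of the current vertex chooses an edge, and each vertex of Adam has one. There are $K$ \emph{registers}, initially $0$, and $K$ \emph{counters}. An edge may carry one of these instructions:
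\begin{itemize}
\item \emph{load} $r$: Eve chooses a natural number as the new value of register $r$;
\item \emph{test} $r\le r'$, or \emph{test} $r\le r'+1$;
\item \emph{tick} counter $C$ at $r$: the \emph{level} of this tick is the current value of $r$;
\item \emph{reset} counter $C$.
\end{itemize}
A strategy of Eve is \emph{winning} if she is never stuck, no test ever fails, and there is a function $c:\NN\to\NN$ with the following property. In all plays and for all $n$, a counter receives at most $c(n)$ ticks of level at most $n$ in any period without a reset of that counter.

\begin{theorem}\label{thm:game}
Whether Eve has a winning strategy in a level game with $N$ vertices can be decided in time $(2N)^{2^{O(K)}}$.
\end{theorem}

We prove this in Section~\ref{sec:games}.

\subsection{Tree-like Witnesses}

A \emph{frame} on a finite set $B$ consists of facts over $B$, a leaf of each $\tau_i$ for each element, and total preorders $\le_p$. The preorder $\le_p$ is on the elements whose leaf lies below the coordinate $p$. We require the $<_i$-facts to form a strict linear order on $B$, equal to the lexicographic comparison given by the leaves and preorders of $\tau_i$. An element is \emph{pinned} if one of its leaves is.

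A \emph{partial match} is a pair $(A,h)$, where $A$ is a set of atoms of one disjunct of $D$ and $h$ is a partial map from the variables of $A$ to $B$. A \emph{mosaic} is a frame together with a set of partial matches such that:
\begin{enumerate}
\item it contains $(A,h)$ whenever $h$ maps $A$ to facts of the frame;
\item it is closed under restricting $h$;
\item with $(A,h)$ and $(A',h')$ for the same disjunct it contains $(A\cup A',h\cup h')$, provided that $h$ and $h'$ are defined and equal on all variables common to $A$ and $A'$;
\item it contains no $(A,h)$ in which $A$ is a whole disjunct.
\end{enumerate}
Mosaics can be restricted to subsets of $B$.

A \emph{mosaic tree} is a rooted tree of bounded branching whose nodes carry mosaics of bounded size. Each element occurs in a connected set of nodes, and adjacent mosaics have the same restriction to their common elements. We identify the tree with the union of its facts.

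The query $D$ is false in every mosaic tree. Indeed, given a match, assign each atom to a node containing its image. For a node $w$, let $A_w$ be the set of atoms assigned in the subtree of $w$. Let $h_w$ be the match restricted to the variables of $A_w$ that are sent into $w$. By (1)--(3) and induction upwards, $(A_w,h_w)$ belongs to the mosaic at $w$. At the root this contradicts~(4).

We also write $\le_p$ for the transitive closure of the preorders $\le_p$ of all nodes, and $<_p$ for its strict part. Total preorders can be amalgamated along a tree, so this closure adds nothing within a node. We will use \emph{separation}: if $u\le_pv$, then every edge on a tree path from a node of $u$ to a node of $v$ has a common element $z$ of its two ends with $u\le_pz\le_pv$.

\begin{definition}\label{def:witness}
A \emph{witness} is a mosaic tree together with a \emph{level} $\lambda_p(u)\in\NN$ for each element $u$ and each coordinate $p$ above a leaf of $u$. Let $\Lambda_i(u)$ be the largest level of $u$ for a coordinate of $\tau_i$, or $0$ if there is none. We require:
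\begin{enumerate}
\item[(W1)] The tree satisfies the requirements. Its root contains $\Fz$ and all pinned elements.
\item[(W2)] The function $\lambda_p$ is constant on ties of $\le_p$. It is nondecreasing if $p$ has kind $\omega$, nonincreasing if $p$ has kind $\omega^*$, and zero if $p$ has kind $\fin$.
\item[(W3)] $\Lambda_i(u)\le\Lambda_j(u)+1$ for all $i$, $j$ and $u$.
\item[(W4)] For all $p$ and $n$, the $<_p$-chains of elements with $\lambda_p\le n$ have bounded length.
\end{enumerate}
\end{definition}

\begin{lemma}[Folding Lemma]\label{lem:fold}
If there is a witness $T$, then there is a countermodel.
\end{lemma}

\begin{proof}
\emph{Values.} For each coordinate $p$ we define a map $f_p$ into an order of the kind of $p$. It preserves $\le_p$ and $<_p$, takes finitely many values on each level, and determines the level.

Let $e(u)$ be the greatest length of a chain below $u$ within the level of $u$. It is bounded on each level by (W4). For kind $\omega$ take $f_p(u)=(\lambda_p(u),e(u))$, ordered lexicographically. For kind $\omega^*$ take $(-\lambda_p(u),e(u))$, and for kind $\fin$ take $e(u)$.

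For kind $\eta$, consider chains of elements of level at most $n$. Let $h_n(u)$ be the greatest length of such a chain strictly below $u$, plus the greatest length of one weakly below $u$. The function $h_n$ is bounded and nondecreasing. Moreover $h_n(u)<h_n(v)$ if $u<_pv$ and one of $u,v$ has level at most $n$. Put $f_p(u)=(h_0(u),\dots,h_{\lambda_p(u)}(u))$. These finite sequences, ordered lexicographically, embed in $\QQ$.

The leaves and the maps $f_p$ give a map $F_i$ from $T$ to an instance of $\tau_i$. It preserves the $<_i$-facts, so it is injective on each node. The value $F_i(u)$ determines $\Lambda_i(u)$. By (W3), it therefore leaves only finitely many possibilities for each $F_j(u)$.

\emph{A finite image.} Up to isomorphism, $T$ uses finitely many mosaics, and finitely many ways of attaching a child to a parent. Introduce a relation for each mosaic, listing its elements. Write dependencies saying that each tuple of this relation satisfies the facts of the mosaic, and that it has a child attached in each way that occurs in $T$. These dependencies are guarded. Applying them freely to one fact for the root produces a mosaic tree, in which $D$ is false. By Proposition~\ref{prop:fc}, they have a finite model $H$ that contains the root fact and falsifies $D$. Going down from the root, we obtain a homomorphism $g:T\to H$.

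\emph{Folding.} Let $M$ be the image of $T$ under $u\mapsto(g(u),F_1(u),\dots,F_m(u))$, with the images of the facts of $T$ as its facts. Since $M$ maps to $H$, it falsifies $D$. The map from $T$ is injective on nodes, so $M$ contains a copy of $\Fz$, and every premise of a requirement that holds in $M$ lifts to a node of $T$. Conclusions are preserved by homomorphisms. Hence $M$ satisfies the requirements, and so $\Sigma\wedge\neg Q$.

On $M$, each $F_i$ has finite fibres. The fibre of a pinned point has at most one element, by (W1). Order $M$ by $F_i$, breaking ties arbitrarily. This order obeys $\tau_i$ by Lemma~\ref{lem:blow}, and it extends the $<_i$-facts. Two distinct elements of a base fact come from one node, so they were already comparable. By Proposition~\ref{prop:cov}, adding these orders gives a countermodel.
\end{proof}

\subsection{Finding Witnesses Using Level Games}

Fix a number $k$, polynomial in the input and independent of $\Fz$. It should exceed the number of pinned leaves, plus the largest arity, plus the number of variables in any requirement. For a mosaic $\mu$ with at most $k$ elements we define a level game $G(\mu)$.

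\paragraph{Rounds.} The current mosaic is initially $\mu$, and its elements are named from a set of size $k$. In each round Adam picks a requirement and a tuple that satisfies its premise in the current frame. Eve removes some elements outside the tuple, one at a time, and then adds new, non-pinned elements. She must obtain a mosaic with at most $k$ elements that agrees with the old one on the retained elements, and whose frame satisfies the conclusion for the tuple.

\paragraph{Registers.} One register is never loaded and holds $0$. For each $p$ and each pair $a\le_pb$ of current elements there is a register $m_p(a,b)$. We put $\lambda_p(a)=m_p(a,a)$. Registers of retained pairs keep their values, and the others are loaded. Then (W2) and (W3) are tested on the current elements, together with
\begin{equation}\label{eq:min}
m_p(a,c)=\min\big(m_p(a,b),m_p(b,c)\big)\qquad\text{for }a\le_pb\le_pc.
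\end{equation}
These conditions are positive Boolean combinations of tests. Eve resolves the disjunctions.

\paragraph{Counters.} Each equivalence class of $\le_p$ carries an \emph{upward token}, which is a counter. A new class gets a fresh token. Suppose that the last element $a$ of a class is removed.
\begin{itemize}
\item If there is no class above, the token is reset and discarded.
\item Otherwise let $b$ be in the next class above. The token ticks at $m_p(a,b)$ and moves to that class. The younger of the two tokens now there is reset and discarded.
\end{itemize}
The vertices of the game record the order of the tokens by age. \emph{Downward tokens} are defined symmetrically.

\medskip
The game has doubly exponentially many vertices and polynomially many registers and counters.

A \emph{root mosaic} is a mosaic that contains $\Fz$ and whose elements are those of $\Fz$ and possibly some further pinned elements. It is \emph{good} if Eve wins $G(\mu)$ for each restriction $\mu$ to at most $k$ elements that include all its pinned elements.

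\begin{lemma}\label{lem:nec}
If there is a countermodel, then there is a good root mosaic.
\end{lemma}

\begin{proof}
Expand the countermodel $M$ by the relations $Y_\chi$, and embed each $<_i$ in an instance of $\tau_i$. Each finite subset of $M$ then carries a mosaic, whose partial matches are those that extend to homomorphisms into $M$. Take the mosaic on the elements of $\Fz$ and the pinned elements of $M$.

For each $p$ choose $\lambda_p:I_p\to\NN$ with finite fibres, as in (W2). Each $\Lambda_i$ then has finite fibres on $M$. So there are $n_0<n_1<\cdots$ such that $\Lambda_i(x)\le n_l$ implies $\Lambda_j(x)\le n_{l+1}$ for all $i,j,l,x$. Choose $n_0$ to bound the levels of the root elements, and replace each level $n$ by the least $l$ with $n\le n_l$. Fibres remain finite and (W2) still holds. Now (W3) holds too, and the root elements have level $0$.

Eve keeps the current mosaic isomorphic to that of a subset of $M$. She retains Adam's tuple and the pinned elements, and adds witnesses for the conclusion from $M$. She loads $m_p(a,b)$ with the minimum of $\lambda_p$ on the closed interval of $I_p$ between the values of $a$ and $b$. On root elements this is $0$, as required initially. All tests succeed. Between resets, a token crosses intervals of $I_p$ that overlap only at their ends. It therefore has at most $2\,|\{x\in I_p:\lambda_p(x)\le n\}|$ ticks of level at most $n$.
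\end{proof}

\begin{lemma}[Chains Lemma]\label{lem:chains}
If there is a good root mosaic, then there is a witness.
\end{lemma}

\begin{proof}
Below the root, attach for each of the restrictions $\mu$ the tree of mosaics produced by a winning strategy in $G(\mu)$. There is one child for each choice of Adam, and new elements are always fresh. Root elements have level $0$. Conditions (W1)--(W3) hold by construction. Let $c$ bound the ticks of all these finitely many strategies. Suppose that (W4) fails for $p$ and $n$. We drop the subscript $p$, and call a tick \emph{low} if its level is at most $n$.

\emph{From a chain to a play.} Take a very long chain of elements of level at most $n$, and a node for each. Let $z$ be the deepest common ancestor of these nodes. Select the child subtree of $z$ containing the most of them, pick one of the nodes outside it, and repeat inside it. As branching is bounded, this gives many chain elements $y_1,y_2,\dots$ at nodes $x_1,x_2,\dots$, and nodes $z_1,z_2,\dots$ in this order along one branch. For all $j>i$, the node $z_i$ is the deepest common ancestor of $x_i$ and $x_j$. By Ramsey's theorem and symmetry we may assume $y_1<y_2<\cdots$.

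The node $z_i$ lies on the paths from $x_i$ to both $x_{i-1}$ and $x_{i+1}$. By separation it contains elements $a_i,b_i$ with $y_{i-1}\le a_i\le y_i\le b_i\le y_{i+1}$. Separation also gives nested intervals around $y_i$ along the path from $z_i$ to $x_i$. So $m(a_i,b_i)\le\lambda(y_i)\le n$ by~\eqref{eq:min}. Keeping every third index, we get arbitrarily many times $t_1<t_2<\cdots$ in a single play, with
\[
a_i\le b_i<a_{i+1}\qquad\text{and}\qquad m(a_i,b_i)\le n\ \text{ at time }t_i .
\]

\emph{From the play to a counter.} Let $\theta_i$ follow the upward token on $b_i$ from time $t_i$ onwards, continuing with the survivor when two tokens meet. By induction on time, $\theta_i$ is on the least current class that is weakly above $b_i$. In particular $\theta_i\le a_j$ at time $t_j$, for $j>i$.

Colour a triple $i<j<l$ according to whether $\theta_i=\theta_j$ at time $t_l$. There are at most $k$ classes at any time. So Ramsey's theorem gives a large set of indices on which equality always holds. Let $i$ be its first index, and let $j<l<l'$ be later ones.

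We claim that $\theta_i$ has a low tick between $t_j$ and $t_{l'}$. At time $t_j$ we have $m(\theta_i,\theta_j)\le n$. By~\eqref{eq:min}, this persists while the two are distinct and $\theta_i$ has no low tick. If they are distinct at $t_j$, then $\theta_i$ moves onto $\theta_j$ by time $t_l$, and this move or an earlier one is a low tick. If they coincide at $t_j$, their class has level at most $n$. Then $\theta_i$ must leave this class to meet $\theta_l$ by time $t_{l'}$, and that move is a low tick.

Thus $\theta_i$ has arbitrarily many low ticks. Its counter is replaced only by an older one, hence at most $k$ times. This contradicts the bound $c(n)$.
\end{proof}

\subsection{Concluding the Proof of Theorem~\ref{thm:main}}

By Lemmas~\ref{lem:fold}, \ref{lem:nec} and~\ref{lem:chains}, there is a countermodel if and only if there is a good root mosaic. There are doubly exponentially many root mosaics. Each has at most exponentially many restrictions, and Theorem~\ref{thm:game} solves each game in doubly exponential time. This gives the $\twoexp$ bound.

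\subsection{Data Complexity}

Fix $\Sigma$, $Q$ and $\vec\tau$. The mosaics $\mu$ with at most $k$ elements for which Eve wins $G(\mu)$ then form a fixed finite table. A root mosaic has polynomial size. We guess one, check conditions (1)--(4), and look up its polynomially many restrictions in the table. So the existence of a countermodel is in $\mathsf{NP}$.

\section{Deciding Level Games (Proof of Theorem~\ref{thm:game})}\label{sec:games}

We first add a register, the \emph{clock}, which is loaded before every move and used nowhere else. This does not change the winner. If Eve wins, she can win while loading the number of moves made so far into the clock. Only finitely many histories then have all registers at most $n$. So there is a nondecreasing function $g$ such that
\begin{equation}\label{eq:clock}
\text{if all registers are at most $n$, the next value she loads is at most $g(n)$.}
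\end{equation}

\subsection{The Symbolic Game}

We replace register values by a \emph{layout}. This is a finite ordered list of \emph{lines}, with each register placed in a \emph{band}, that is, between two consecutive lines. Initially there are two lines, with all registers between them. The instruction \emph{load} $r$ is played as follows.
\begin{enumerate}
\item Adam inserts up to two new lines into each empty band, and one new line above all lines.
\item Eve moves $r$ to a band of her choice.
\item Each line that bounds no occupied band is deleted, except the lowest line.
\end{enumerate}
Lines are inserted and deleted one at a time, and each keeps its identity until it is deleted. Layouts have $O(K)$ lines. Tests are evaluated on the indices of the bands. Eve loses if a test fails or she is stuck. The \emph{ceiling} of a tick is the upper line of the band of its register.

For convenience we add a permanent line $\top$ above all others, which bounds no band. A \emph{track} along a part of a play selects a present line at each moment. It may \emph{switch} between two lines while both are present. It is \emph{ascending} if all its switches go up, \emph{descending} if all go down, and \emph{monotone} in either case. A tick is \emph{below} a track if its ceiling is strictly below the selected line.

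Eve wins an infinite play if, on some suffix, there is a track such that:
\begin{itemize}
\item it is constantly $\top$, or it is monotone and switches infinitely often; and
\item every counter is reset infinitely often or has no tick below the track.
\end{itemize}
A B\"uchi automaton can guess the track and the counters of each sort, using $2^{O(K)}$ states. The symbolic game has $N\cdot2^{O(K\log K)}$ vertices. By Proposition~\ref{prop:bl}, it can be solved in the time claimed in Theorem~\ref{thm:game}.

It remains to show that Eve wins the level game exactly when she wins the symbolic game. Once a finite-memory strategy is fixed, a \emph{state} means a vertex of the symbolic game together with a memory value.

\subsection{From Symbolic Strategies to Values}

\begin{lemma}
If Eve wins the symbolic game, then she wins the level game.
\end{lemma}

\begin{proof}
Fix a finite-memory winning strategy with $s$ states. Eve simulates it, putting the lines at half-integers. She starts with $-\frac12$ and $\frac12$, and ensures that every occupied band has width~$1$. The value of a register is the integer in its band.

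At a load, she lets the simulated Adam insert $\min(W-1,2)$ lines into each empty band of width $W$. The new highest line goes one unit above the previous one. After the strategy has chosen a band, she positions the new lines so that this band has width $1$. Between instructions, the lines are $-\frac12$ and the numbers $v\pm\frac12$ for register values $v$. So each test has the same outcome in both games.

Suppose a counter has more than $s\cdot2^{n+2}$ ticks of level at most $n$ without a reset. Call a line \emph{low} if its position is at most $n+\frac12$. Two of these ticks occur in the same state and with the same set of positions of low lines. Repeating the segment between them forever gives a symbolic play consistent with the strategy.

In each repetition, label the low lines by their original positions. These labels agree where repetitions meet. They are finitely many, and they increase strictly along the low lines of each layout, which form an initial segment. Hence a monotone track with infinitely many switches eventually avoids the low lines, and so does $\top$. But the counter is never reset again and has infinitely many ticks with low ceilings. So Eve loses this play, a contradiction.
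\end{proof}

\subsection{From Values to Symbolic Strategies}

Suppose that Eve has a winning strategy in the level game, with functions $c$ and $g$. Suppose also, towards a contradiction, that Adam has a finite-memory winning strategy in the symbolic game. To play these strategies against each other we must give Adam's lines numerical positions, leaving room for his later insertions.

Choose half-integers $-\frac12=q_0<q_1<\cdots$ with $q_{j+1}>g(\lceil q_j\rceil)$, and put $c'(j)=c(\lceil q_j\rceil)$. Consider the tree of finite symbolic plays that are consistent with Adam's strategy and have no failed test. Let $S$ be a prefix-closed set of its nodes. Define the \emph{height} $\hgt(\ell)\in\NN\cup\{\infty\}$ of a line as the supremum of the $n$ for which there are lines $\ell_0,\dots,\ell_n=\ell$ with each $\ell_i$ below $\ell_{i+1}$ at some node of $S$.

A node is \emph{legal} for $S$ if its play has the following property: for every $j$, no counter gets more than $c'(j)$ ticks with ceilings of height at most $j$ in a period without a reset. Enlarging $S$ increases heights, and so enlarges the set of legal nodes. By the Knaster--Tarski theorem we can fix $S$ equal to its own set of legal nodes.

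\begin{proposition}\label{prop:bounded}
The heights of the lines in $S$ are bounded.
\end{proposition}

We first explain how this gives the contradiction. Put each line $\ell\neq\top$ at position $q_{\hgt(\ell)}$. At each load, let Eve move the register to the band that contains the value chosen by her numerical strategy. Such a band exists by~\eqref{eq:clock}, because Adam has added a new highest line. Tests that hold numerically also hold on bands, since lines occupy distinct half-integers. A tick whose ceiling has height at most $j$ has level below $q_j$. So the play remains legal, and hence stays in $S$ forever.

Since heights are bounded, each counter that is reset only finitely often has only finitely many ticks. Eve therefore wins this play with the track $\top$, which contradicts the choice of Adam's strategy.

We prove Proposition~\ref{prop:bounded} using two lemmas. All paths below go downwards in $S$.

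\subsubsection{Loop Lemma}

The \emph{rank} of a line is its index in the current layout.

\begin{lemma}[Loop Lemma]\label{lem:loop}
\leavevmode
\begin{enumerate}
\item[(a)] There is no path carrying a monotone track with at least one switch such that the state and the rank of the track are the same at both ends, and each counter is reset on the path or has no tick below the track.
\item[(b)] For each $h$ there is $N(h)$ such that a monotone track switches at most $N(h)$ times on any path where all lines below it have height at most $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Repeating such a path would give a play that is consistent with Adam's strategy and won by Eve.

(b) After each switch, record the state and the rank of the track. Also record, for each counter, the number of ticks since its last reset whose ceilings have height at most $h$. By legality there are finitely many possible records. Two equal records would delimit a path as in~(a).
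\end{proof}

\subsubsection{Ancestry Lemma}

The \emph{parent} of an inserted line is the line immediately below it when it is inserted. Let $x\neq\top$ be present at the end of a path. The \emph{ancestry} of $x$ is the ascending track that ends in $x$ and, read backwards, switches to the parent whenever its line is about to disappear.

A line that is above an ancestry stays above it. A line that is on or below an ancestry has its own ancestry on or below it.

\begin{lemma}[Ancestry Lemma]\label{lem:anc}
For every function $F:\NN\to\NN$ and every $a\in\NN$ there is $h\in\NN$ with the following property. Suppose the ancestry of $x$ along a path starts at height at most $a$, and $\hgt(x)>h$. Then some line inserted on or below this ancestry has a parent of height $b\le h$, and itself has height greater than $F(b)$.
\end{lemma}

\begin{proof}
We may assume that $F$ is nondecreasing and $F(b)\ge b$. Call an ancestry \emph{tame} if every line inserted on or below it, with a parent of height $b$, has height at most $F(b)$. By induction on $r$ we find nondecreasing functions $B_r$, with $B_r(a)\ge a$, such that:
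\begin{quote}
If a tame ancestry starts at height at most $a$, and at each moment at most $r$ lines on or below it have height greater than $a$, then it ends at height at most $B_r(a)$.
\end{quote}
Take $B_0(a)=a$. For the step, consider the first moment at which the ancestry $\theta$ has height greater than $a$. This height is at most $F(a)$. From that moment and that line, start a track $u$ that switches only when its line is about to be deleted, and then to the next line above. This is the lowest ascending track from that line, so it stays on or below $\theta$.

The ancestry of a line strictly below $u$, taken from the same moment, stays strictly below $u$. It is tame and starts at height at most $F(a)$. As $\hgt(u)>a$, it has at most $r-1$ lines of height greater than $F(a)$ on or below it. So all lines below $u$ have height at most $B_{r-1}(F(a))$. By Lemma~\ref{lem:loop}(b), $u$ switches at most $N=N(B_{r-1}(F(a)))$ times.

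Consider a period in which $u$ does not switch, and suppose $\theta$ starts it at height at most $b$. Then $a<\hgt(u)\le b$ throughout the period, so at most $r-1$ lines on or below $\theta$ have height greater than $b$. Thus $\theta$ ends the period at height at most $B_{r-1}(b)$. We can take for $B_r(a)$ the result of applying $B_{r-1}$ to $F(a)$ a total of $N+1$ times, increased if necessary to make $B_r$ nondecreasing.

Now let $h=B_r(a)$, where $r$ bounds the size of layouts. If $\hgt(x)>h$, take the first line on or below its ancestry that has height greater than $h$. The ancestry of that line is not tame. The parent involved in the violation was present earlier, so it has height at most $h$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:bounded}}

Suppose that the heights are unbounded, so $\hgt(\top)=\infty$. We construct a path that is forbidden by Lemma~\ref{lem:loop}(a).

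Regard $S$, with $\NN$, the lines, their heights, and the finite paths and tracks, as a first-order structure. Pass to a nonprincipal ultrapower over $\NN$. First-order statements transfer in both directions. This includes Lemma~\ref{lem:loop}(a), and also Lemma~\ref{lem:anc} for each $F$ and $a$, since only $F(0),\dots,F(h)$ occur in it. Countable, finitely satisfiable families of first-order conditions are satisfiable (\emph{saturation}). A definable set of standard numbers is bounded by a standard number.

Call a line \emph{small} if its height is a standard natural number, and \emph{large} otherwise. Let $u$ be a line present at a node $w$. The pair $(w,u)$ is \emph{deep} if:
\begin{itemize}
\item all lines below $u$ at $w$ are small; and
\item at $w$ or at some descendant of $w$, the line $u$ is present and has a large line below it.
\end{itemize}
A large line has a large line below it at some node. So a large line that is inserted with a small parent forms a deep pair with its node of insertion. The root and its lowest large line also form a deep pair.

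A \emph{descent} from $(w,u)$ to $(w',u')$ is a path from $w$ to $w'$, possibly empty, with a descending track from $u$ to $u'$. For a set $P$ of counters, a \emph{$P$-fault} is a tick of a counter in $P$ below the track. A descent without $P$-faults is \emph{$P$-clean}.

\paragraph{Claim 1 (diversion).} \emph{Suppose a descent starts at a deep pair, and at some moment a large line $x$ is below its track. Then at that moment or earlier, the track can switch down to a large line, ending the descent at a deep pair.}

It suffices to find a large line inserted below the track, with a small parent, by that moment. Suppose there is none. For each standard $b$, the lines inserted below the track with a parent of height at most $b$ are all small. So their heights have a standard bound $F(b)$. The ancestry of $x$ stays below the track, and hence starts at a small line. This contradicts Lemma~\ref{lem:anc}.

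\paragraph{Claim 2 (limits).} \emph{Let $(w_i,u_i)$, for $i\in\NN$, be deep pairs, each joined to the next by a $P$-clean descent. Then some deep pair is reachable from all of them by $P$-clean descents.}

By saturation, it suffices to find a standard $a$ with the following property. For all standard $i$ and $t$, a $P$-clean descent leads from $(w_i,u_i)$ to a pair $(w,u)$ such that the lines below $u$ at $w$ have height at most $a$, and $u$ has a line of height at least $t$ below it at $w$ or at a descendant of $w$.

Concatenate the given descents. Suppose there is a standard $b$ such that, after every $w_i$, lines are inserted below the track with parents of height at most $b$ and with heights exceeding every standard bound. Switching to these lines gives the property with $a=b$.

Otherwise, for each standard $b$ there are standard $i(b)$ and $F_0(b)$ such that, after $w_{i(b)}$, all lines inserted below the track with parents of height at most $b$ have height at most $F_0(b)$. Let $a_i$ be the height of the line just below $u_i$ at $w_i$, and put
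\[
F(b)=\max\big(F_0(b),a_0,\dots,a_{i(b)}\big).
\]
Fix $j$, and take the ancestry from $w_0$ of the line just below $u_j$ at $w_j$. It stays below the track. Consider a line inserted on or below it, with a parent of height $b$. If the insertion is after $w_{i(b)}$, the line has height at most $F_0(b)$. If it is earlier, say between $w_{i-1}$ and $w_i$, the line has height at most that of the ancestry at $w_i$, and hence at most $a_i$. In both cases its height is at most $F(b)$. By Lemma~\ref{lem:anc}, the $a_j$ have a standard bound $a$ independent of $j$. The pairs $(w_j,u_j)$ themselves then give the property.

\paragraph{Choosing the counters.} Call a deep pair \emph{$P$-safe} if the following holds for every deep pair reachable from it by a $P$-clean descent, including itself. Every descent from that pair to a deep pair either is $P$-clean, or has a large line below its track at some moment before its first $P$-fault.

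Safety is inherited along $P$-clean descents to deep pairs. By Claim~1, a descent from a $P$-safe pair to a deep pair either is $P$-clean or can be diverted to a $P$-clean descent to a deep pair. Every deep pair is $\emptyset$-safe. Choose $P$ maximal such that a $P$-safe pair exists.

\paragraph{Claim 3 (resets).} \emph{From every $P$-safe pair and for every counter $C\notin P$, some $P$-clean descent to a deep pair resets $C$.}

Suppose this fails at some pair. Starting there, follow $P$-clean descents to deep pairs. The counter $C$ is never reset, so by legality it can get at most $c'(n)$ ticks with ceilings of height at most $n$. Hence, for $n=0,1,\dots$ in turn, we can reach a deep pair from which no $P$-clean descent to a deep pair has such a tick. By Claim~2 we reach a $P$-safe pair $z$ from which no $P$-clean descent to a deep pair has a tick of $C$ with a small ceiling.

We show that $z$ is $(P\cup\{C\})$-safe, contradicting maximality. Let $\delta$ be a descent that violates the definition. It has a first $(P\cup\{C\})$-fault, and up to that tick all lines below its track are small. By $P$-safety, this is not a $P$-fault. So it is a tick of $C$ with a small ceiling. Either $\delta$ or a diversion of $\delta$ is a $P$-clean descent to a deep pair. A diversion needs a large line below the track, so it can only happen after this tick. In both cases we contradict the choice of $z$.

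\paragraph{The forbidden path.} From a $P$-safe pair $(w,u)$, keep the track on $u$ until a large line appears below it, and apply Claim~1. This gives a descent to a deep pair that ends with a switch. Diverting again if necessary makes it $P$-clean.

Together with Claim~3, we obtain from every $P$-safe pair a $P$-clean descent to another one that has a switch and resets every counter outside $P$. Repeat this. There are finitely many states and ranks, so two of the pairs reached agree on both. The descent between them contradicts Lemma~\ref{lem:loop}(a). This proves Proposition~\ref{prop:bounded}, and with it Theorem~\ref{thm:game}. \qed

\section{Hardness Results}\label{sec:hard}

\begin{proposition}
Fix terms $\vec\tau$ that each contain a product. Then $\qaord$ is $\twoexp$-complete, and it is $\conp$-complete in data complexity.
\end{proposition}

\begin{proof}
Consider inputs without order atoms. By the finite model property of $\gnf$~\cite{BtCS}, a query that is not entailed has a finite countermodel. Any linear order on that model obeys each $\tau_i$. So on these inputs $\qaord$ is ordinary query answering for $\gnf$, which is $\twoexp$-hard and $\conp$-hard in data complexity~\cite{BtCO,BtCS}. The upper bounds are Theorem~\ref{thm:main}.
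\end{proof}

Coveredness cannot be dropped from Theorem~\ref{thm:main}, since the problem without it is already undecidable for a single term $1\cdot\eta$ \cite[Theorem~6.3]{ABBV}.

\section{Conclusion}

Prescribing the types of the orders does not increase the complexity of base-covered query answering. This holds for any number of orders, and for any mixture of finite, unrestricted and finite-rank types, even though regular tree-like countermodels no longer suffice.

Two cases remain open. The only orders $L_i$ not covered by Corollary~\ref{cor:main} are the scattered orders of infinite Hausdorff rank, such as $\omega^\omega$. Also, we do not combine prescribed order types with the transitive relations and transitive closures of~\cite{ABBV}. The Folding Lemma would then have to avoid creating new paths of unbounded length, and Proposition~\ref{prop:fc} does not guarantee this.

\begin{thebibliography}{99}
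\bibitem{ABBV} A.~Amarilli, M.~Benedikt, P.~Bourhis, M.~Vanden Boom. Query answering with transitive and linear-ordered data. \emph{JAIR} 63, 2018. Corrected version: arXiv:2202.08555.
\bibitem{BGO} V.~B\'ar\'any, G.~Gottlob, M.~Otto. Querying the guarded fragment. \emph{LMCS} 10(2), 2014.
\bibitem{BtCO} V.~B\'ar\'any, B.~ten Cate, M.~Otto. Queries with guarded negation. \emph{PVLDB} 5(11), 2012.
\bibitem{BtCS} V.~B\'ar\'any, B.~ten Cate, L.~Segoufin. Guarded negation. \emph{J.~ACM} 62(3), 2015.
\bibitem{Boj} M.~Boja\'nczyk. Star height via games. \emph{LICS}, 2015.
\bibitem{BL} J.~R.~B\"uchi, L.~H.~Landweber. Solving sequential conditions by finite-state strategies. \emph{Trans.\ AMS} 138, 1969.
\bibitem{CKL} C.~Carapelle, A.~Kartzow, M.~Lohrey. Satisfiability of ECTL$^*$ with constraints. \emph{JCSS} 82(5), 2016.
\bibitem{CL} T.~Colcombet, C.~L\"oding. Regular cost functions over finite trees. \emph{LICS}, 2010.
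\bibitem{DK} D.~Danielski, E.~Kiero\'nski. Finite satisfiability of unary negation fragment with transitivity. \emph{MFCS}, 2019.
\bibitem{DD} S.~Demri, D.~D'Souza. An automata-theoretic approach to constraint LTL. \emph{Inf.\ Comput.} 205(3), 2007.
\bibitem{DQ} S.~Demri, K.~Quaas. Constraint automata on infinite data trees: from CTL($\ZZ$)/CTL$^*$($\ZZ$) to decision procedures. \emph{LMCS} 21(2), 2025.
\bibitem{FFN} D.~Figueira, S.~Figueira, Y.~Nakamura. Guarded negation transitive closure logic. \emph{LICS}, 2026.
\bibitem{GMPRS} T.~Gogacz, F.~Murlak, M.~Przyby{\l}ko, A.~Rogova, M.~Skrzypczak. Partially finite model reasoning in description logics. arXiv:2604.25549, 2026.
\bibitem{LOS} N.~Labai, M.~Ortiz, M.~\v{S}imkus. An ExpTime upper bound for $\mathcal{ALC}$ with integers. \emph{KR}, 2020.
\bibitem{Pit} N.~Piterman. From nondeterministic B\"uchi and Streett automata to deterministic parity automata. \emph{LMCS} 3(3), 2007.
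\bibitem{Ros} J.~G.~Rosenstein. \emph{Linear Orderings}. Academic Press, 1982.
\end{thebibliography}

\end{document}
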